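\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bT{\mathbb{T}}
\def\del{\partial}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}
\def\bA{\mathbf{A}}
\def\one{\mathbf{1}}

\begin{document}

\title{Anomalous Dissipation at a Wall for Flows that Stay Smooth in the Interior, and an Application to Skin Friction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct uniformly bounded solutions of the three-dimensional Navier--Stokes equations with the no-slip condition which are independent of the viscosity outside a shrinking boundary layer, and whose energy dissipation converges to a nonzero measure on the wall. The body forces converge in $L^q$ for every finite $q$ and can be made arbitrarily small. Once such forces are admitted, no amount of interior regularity can therefore replace the boundary flux hypothesis of Bardos, Titi and Wiedemann. The construction also yields non-vanishing skin friction. A force of size $\eps^{1/2}$, in the norm dual to the energy class, stops a uniform channel flow in a time of order $\eps^{-2}$ that does not depend on the viscosity. Almost all the energy is then dissipated in a strip of Kato's thickness.
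\end{abstract}

\section{Introduction}
Onsager \cite{ON} predicted that an ideal fluid can lose energy only if its velocity has at most one third of a derivative. Without boundaries, this was proved by Constantin--E--Titi \cite{CET} and shown to be sharp by Isett \cite{Isett}. Bardos--Titi \cite{BT} extended the conservation statement to bounded domains, assuming H\"older regularity up to the wall.

That assumption is not uniform in the viscosity, because of the boundary layer. Bardos--Titi--Wiedemann \cite{BTW} and Drivas--Nguyen \cite{DN} therefore separated the interior from the wall. According to \cite[Theorem 5.1]{BTW}, there is no anomalous dissipation if the pressure obeys a weak bound, the velocities are bounded in $C^{0,\alpha}$, $\alpha>1/3$, on compact subsets, and the energy flux vanishes at the boundary. The authors expected the last hypothesis to be indispensable. Sufficient conditions have since been refined, see for instance \cite{BLN,DI}. To our knowledge, however, there has been no example of viscous flows that stay regular in the interior and still dissipate anomalously.

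There is a parallel question for momentum. Taylor \cite{Ta1} suggested that the friction on a wall may persist as the viscosity $\nu$ tends to zero. By Kato's theorem \cite{Ka}, convergence to a smooth Euler flow fails exactly when the dissipation persists in a strip of width $O(\nu)$. Vasseur--Yang \cite{VY} bound this effect from above, and Quan--Eyink \cite{QE} relate it to a spatial cascade of momentum. These results do not say whether it occurs. The viscous examples of Bru\`e--De Lellis \cite{BD} and their successors \cite{BCCDS,CP,JS} have no boundary, while the Euler flows of \cite{BSW} are rough in the interior.

In this paper we exhibit both phenomena for forced flows.
\begin{itemize}
\item In every smooth bounded domain of $\bR^3$ there are bounded no-slip solutions, independent of $\nu$ outside a shrinking layer, whose dissipation converges to a prescribed density on a patch of the wall. The forces converge in every $L^q$, $q<\infty$. The solutions may be steady or may start from rest (Theorem \ref{thm:wall}).
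\item In a channel the force can be arbitrarily small, while a fixed fraction of the initial energy is dissipated on the wall (Theorem \ref{thm:small}).
\item A perturbation of the uniform channel flow that is arbitrarily small in the energy class, uniformly in $\nu$, produces a skin friction independent of $\nu$, violates Kato's condition, and brings the fluid to rest (Theorem \ref{thm:friction}).
\end{itemize}

Our flows consist of thin jets moving to and from the wall. Parallel jets solve the Euler equations and carry energy and momentum, as do the Mikado flows of Daneri--Sz\'ekelyhidi \cite{DS}. To reach the wall they must split into finer and finer jets. The main observation is that this takes almost no force if the jets are slender, since they need only be deflected by small angles.

Several ingredients are borrowed. Refinement by successive shears goes back to Aizenman \cite{Ai} and Depauw \cite{De}, and is used for anomalous dissipation in \cite{DEIJ}. That stirring at small scales requires little force is the idea of \cite{BD}. A space variable plays the role of time in the four-dimensional example of Johansson--Sorella \cite{JS}. Flows that branch towards a wall appear in the work of Busse \cite{Bu}, Tobasco--Doering \cite{TD} and Kumar \cite{Ku} on optimal transport of momentum and heat, where the momentum equation is not imposed. In contrast with \cite{BD,JS}, the quantity mixed here is not passive: it is the very velocity that carries the fluid to the wall.

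Section \ref{sec:def} fixes the setting. Section \ref{sec:wall} contains the splitting of the jets and the viscous layer that absorbs them. In section \ref{sec:small} the jets draw their energy from the initial datum, and in section \ref{sec:friction} they are tilted so as to carry tangential momentum.

We stress what is not proved. All our flows are forced. We neither remove the flux hypothesis from the unforced theorem of \cite{BTW} nor disprove the resulting statement, and we do not settle Kato's problem on a fixed time interval. See section \ref{sec:conclusion}.

\section{Solutions of the Navier--Stokes equations on $(0,T)\times\Omega$}\label{sec:def}

Let $\Omega$ be a smooth bounded domain in $\bR^3$, or the channel $\Pi=\bT^2\times(0,1)$, where $\bT=\bR/2\pi\bZ$. We write $d(x)$ for the distance to $\del\Omega$ and $\vec n$ for the inward normal at the nearest boundary point. The mean of a periodic function is denoted by $\la\cdot\ra$. In $\Pi$ we normalize the area of $\bT^2$ to be $1$.

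By a \emph{flow with force $f_\nu$} we mean a pair $(u_\nu,p_\nu)$, smooth on $[0,T]\times\overline\Omega$, such that
\begin{equation}\label{NS}
\del_tu_\nu+u_\nu\cdot\nabla u_\nu-\nu\Delta u_\nu+\nabla p_\nu=f_\nu,\qquad \nabla\cdot u_\nu=0,\qquad u_\nu|_{\del\Omega}=0 .
\end{equation}
By weak--strong uniqueness, $u_\nu$ is the only Leray--Hopf solution with its datum and force. The hypotheses of \cite[Theorem 5.1]{BTW}, where $f_\nu=0$ and the datum is fixed, are the following:
\begin{enumerate}
\item[(H1)] $p_\nu$ is bounded in $L^{3/2}_tH^{-\beta}_x$ near $\del\Omega$, for some $\beta<\infty$;
\item[(H2)] on each compact subset of $\Omega$, $u_\nu$ is bounded in $L^3_tC^{0,\alpha}_x$ for some $\alpha>1/3$;
\item[(H3)] $\displaystyle\lim_{r\to0}\lim_{\nu\to0}\frac1r\int_0^T\!\!\int_{\{r/4<d<r/2\}}\Big|\Big(\frac{|u_\nu|^2}2+p_\nu\Big)u_\nu\cdot\vec n\Big|\,dx\,dt=0$.
\end{enumerate}
We call a family of flows \emph{frozen} if $u_\nu$ and $p_\nu$ are uniformly bounded, and if there are a pair $(u,p)\in C^\infty([0,T]\times\Omega)$ and numbers $d_\nu\to0$ such that
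\begin{equation}\label{frozen}
(u_\nu,p_\nu)=(u,p)\qquad\hbox{wherever } d(x)\ge d_\nu .
\end{equation}
This is much stronger than (H1) and (H2).

In section \ref{sec:friction} we measure forces on $(0,\infty)\times\Pi$ by
\begin{equation}\label{norm}
\|f\|_\nu=\inf\Big\{\|g\|_{L^1_tL^2_x}+\nu^{-1/2}\|R\|_{L^2_tL^2_x}\ :\ f=g+\nabla\cdot R\Big\},
\end{equation}
where $R$ is required to vanish near the walls. The two terms are dual to $\|u\|_{L^\infty_tL^2_x}$ and $\nu^{1/2}\|\nabla u\|_{L^2_tL^2_x}$.

\begin{remark}\label{rem:forces}
Neither kind of force can produce the anomalies by itself.
\begin{itemize}
\item Suppose that a family is frozen and that $f_\nu\to f$ in $L^1$. The energy identity gives
\[
\lim_{\nu\to0}\nu\int_0^T\!\!\int_\Omega|\nabla u_\nu|^2=\frac12\|u(0)\|_{L^2}^2-\frac12\|u(T)\|_{L^2}^2+\int_0^T\!\!\int_\Omega f\cdot u .
\]
Testing the local energy identity of $(u,p)$ with cut-off functions of $d/r$ shows that the right-hand side vanishes under (H3). So the conclusion of \cite{BTW} survives the addition of such forces.
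\item Suppose that the no-slip condition in $\Pi$ is replaced by free slip, and let $y(t)=\|u_\nu(t)-e_1\|_{L^2}$. Then $\frac12(y^2)'\le y\|g\|_{L^2}+\|R\|_{L^2}^2/4\nu$, and hence
\begin{equation}\label{slip}
\sup_{t\ge0}\|u_\nu(t)-e_1\|_{L^2}\le\|u_\nu(0)-e_1\|_{L^2}+\|f_\nu\|_\nu .
\end{equation}
\end{itemize}
\end{remark}

\section{Anomalous dissipation on the wall}\label{sec:wall}

\begin{theorem}\label{thm:wall}
Let $\phi\in C^\infty([0,T]\times\del\Omega)$ be supported, in space, in a compact subset of a coordinate patch. For small $\nu>0$ there is a frozen family of flows with the following properties.
\begin{enumerate}
\item The forces $f_\nu$ converge in $L^\infty(0,T;L^q(\Omega))$ for every $q<\infty$, and locally smoothly in $[0,T]\times\Omega$.
\item For every $t\in[0,T]$, in the sense of measures on $\overline\Omega$,
\begin{equation}\label{anomaly}
\nu|\nabla u_\nu(t)|^2\,dx\rightharpoonup\frac1{16}\,\phi(t)^6\,dS\qquad\hbox{as }\nu\to0 .
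\end{equation}
\item If $\phi$ is independent of $t$, the flows are steady. If $\phi(0,\cdot)=0$, then $u_\nu(0)=0$.
\end{enumerate}
Moreover, given $m>1$, there is such a family, with the first property restricted to some $q>1$, for which
\begin{equation}\label{critical}
|\nabla u_\nu|\le C\,d(x)^{-m},\qquad d_\nu\le C\nu^{1/m},\qquad \sup_{\nu,t}\|u_\nu(t)\|_{B^{1/(3m)}_{3,\infty}(\Omega)}<\infty .
\end{equation}
\end{theorem}

In particular (H1) and (H2) hold, and (H3) fails unless $\phi=0$. As $m\to1$, the exponents in (\ref{critical}) approach those of Kato and of Onsager. One cannot take $m<1$, since the velocities would then be equicontinuous up to the wall and (H3) would hold.

We first choose coordinates and a profile for the jets. We then build a junction between two families of jets, and a viscous layer in which the jets stop. Finally we stack these pieces.

\subsection{Notation and the profile of the jets}

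Let $z\in\bR^2$ be a coordinate on the patch, and let $X(z,s)$ be the point at distance $s$ along the inward normal from the boundary point $z$. Put $J=|\det DX|$ and $J_0=J|_{s=0}$, so that $dS=J_0\,dz$. The inverse metric satisfies $g^{33}=1$ and $g^{13}=g^{23}=0$. To a field $U=(U',U_3)$ in the variables $(z,s)$ we associate the velocity
\[
u\circ X=J^{-1}(DX)U ,
\]
which is divergence free if $U$ is. The force of $(u,p)$ satisfies
\begin{equation}\label{force}
\begin{aligned}
J^2(DX)^{-1}f\circ X={}&U\cdot\nabla U-\nu Jg^{ij}\del_i\del_jU+J^2\del_sp\,e_3\\
&+O\big(|\del_tU|+|U|^2+|\nabla_zp|+\nu|\nabla U|+\nu|U|\big).
\end{aligned}
\end{equation}
In all our layers the second line will be bounded.

Any $\bR^2$-valued potential $\bA(t,z,s)$ generates a divergence-free field
\begin{equation}\label{potential}
U=(-\del_s\bA,\ \nabla_z\cdot\bA).
\end{equation}
A \emph{profile} is a smooth function $F(t,\theta)$ which is even and $2\pi$-periodic in $\theta$, with $\la F\ra=0$ and $\la F^2\ra>0$. Let $G$ be its odd primitive. Straight jets with amplitude $a(t,z)$ and wave vector $k$ are generated by
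\[
\bA_k=a\,G(k\cdot z)\,\frac{k}{|k|^2}.
\]
In this section $a=J_0\phi^2$. Time is only a parameter, and we omit it from the notation.

We say that $F$ is \emph{admissible} if there is a smooth periodic $K(t,\theta)>0$ with
\begin{equation}\label{admissible}
(KF')'=F^2-GF'-2\la F^2\ra .
\end{equation}
Multiplying by $F$ and averaging gives
\begin{equation}\label{skew}
\tfrac13\la KF'^2\ra=-\tfrac12\la F^3\ra ,
\end{equation}
so admissible jets carry energy towards the wall. An example is
\begin{equation}\label{F0}
F_0=\cos\theta-\frac16\cos2\theta,\qquad K_0=\frac{6+\sin^2\theta}{6(3-2\cos\theta)} .
\end{equation}
Indeed, $F_0'=-\frac13\sin\theta\,(3-2\cos\theta)$, and both sides of (\ref{admissible}) equal $-\frac16\cos\theta\,(2+\sin^2\theta)$. For this profile $-\frac12\la F_0^3\ra=\frac1{16}$.

\subsection{Splitting the jets}

We work first in variables $y=(\theta,\eta)\in\bT^2$ and $\tau\in[0,1]$. For $\delta>0$ let $S$ be the set where $\eta$ is within distance $\delta$ of $\pi+2\pi\bZ$.

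\begin{proposition}\label{prop:cell}
Let $F$ be a profile. There is $\delta_0>0$ such that, for $0<\delta\le\delta_0$, there is a smooth $\bR^2$-valued function $A(y,\tau)$ with
\[
A=G(\theta)\,(1,0)\quad\hbox{near }\tau=1,\qquad A=\tfrac12G(\theta+\eta)\,(1,1)\quad\hbox{near }\tau=0,
\]
and with the following properties. Put $w=\nabla_y\cdot A$, $v=-\del_\tau A$ and $\mathcal D=w\del_\tau+v\cdot\nabla_y$. Then, with constants independent of $\delta$:
\begin{enumerate}
\item each derivative of $A$, $w$ or $v$ in $(t,\theta,\eta,\tau)$ that is of order $j\ge0$ in $\eta$ is bounded by $C(1+\delta^{-j}\one_S)$;
\item $|\mathcal DA|+|\mathcal Dv|\le C$ and $|\mathcal Dw|\le C(\delta+\one_S)$;
\item $\la w^2\ra=\la F^2\ra$ and $\la wv\ra=0$ for every $\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose smooth functions $\chi_1,\chi_2$ of $\tau$ that decrease from $1$ to $0$, the first within $[0.6,0.9]$ and the second within $[0.1,0.4]$. Let $\beta(\eta)$ be even on $[-\pi,\pi]$, equal to $1$ off $S$ and to $0$ near $\pm\pi$, with $|\beta^{(j)}|\le C_j\delta^{-j}$. For $|\eta|\le\pi$ set
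\[
\Psi=\beta\,G(\theta+\chi_1\eta)+(1-\beta)\big[(1-\chi_1)G(\theta)+\chi_1G(\theta+\eta)\big].
\]
Near $\eta=\pm\pi$ only the bracket is present, so $\Psi$ is smooth on $\bT^2$. It equals $G(\theta)$ for $\tau\ge0.9$ and $G(\theta+\eta)$ for $\tau\le0.6$.

For fixed $\eta$ off $S$, the mean of $(\del_\theta\Psi)^2$ in $\theta$ is $\la F^2\ra$. Hence, for small $\delta$,
\[
\rho=\big(\la F^2\ra/\la(\del_\theta\Psi)^2\ra\big)^{1/2}=1+O(\delta),
\]
the derivatives of $\rho$ are $O(\delta)$, and $\rho=1$ for $\tau\notin[0.6,0.9]$. Define
\[
A=(\rho\Psi,0)+\tfrac12\chi_2\,G(\theta+\eta)\,(-1,1).
\]
This has the required end values. The second term is divergence free in $y$, so $w=\rho\,\del_\theta\Psi$, and the first property follows.

For $\tau\le0.6$ nothing depends on $\delta$. There $w=F(\theta+\eta)$ and $v$ is parallel to $(-1,1)$, so $\mathcal Dw=0$. For $\tau\ge0.4$ we have $v_2=0$. Thus $\mathcal D$ contains no $\eta$-derivative, and $\mathcal DA$, $\mathcal Dv$, $\mathcal Dw$ are bounded. In this range and off $S$, with $F$ and $G$ evaluated at $\theta+\chi_1\eta$,
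\[
w=\rho F,\qquad v_1=-\rho\chi_1'\eta F-\rho_\tau G,\qquad \mathcal Dw=\rho\rho_\tau(F^2-GF')=O(\delta).
\]
This proves the second property. Finally, $\la w^2\ra=\la F^2\ra$ by the choice of $\rho$. Since $A$ is odd in $y$, so is $wv$, and its mean vanishes.
\end{proof}

Write $k^\perp=(-k_2,k_1)$, and let $O_k$ be the rotation with columns $k/|k|$ and $k^\perp/|k|$. On a layer $s_0\le s\le s_0+H$ we define the \emph{junction with parameters $(k,H,\delta)$} by (\ref{potential}), with
\[
\bA=\frac a{|k|}\,O_k\,A\Big(k\cdot z,\ k^\perp\cdot z,\ \frac{s-s_0}H\Big).
\]
Then $\bA=\bA_k$ near the top of the layer, and $\bA=\bA_{k+k^\perp}$ near the bottom.

\begin{corollary}\label{cor:junction}
If $|k|^{-1}\le H\le1$, the junction satisfies $|U|+|\del_tU|\le C$ and
\begin{equation}\label{junction}
|\nabla^jU|\le C|k|^j(1+\delta^{-j}\one_S)\quad(j=1,2),\qquad |U\cdot\nabla U|\le C\,\frac{\delta+\one_S}H+\frac C{|k|H^2}.
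\end{equation}
If $a\equiv1$, then
\begin{equation}\label{exact}
U=\Big(\frac{O_kv}{|k|H},\ w\Big),\qquad U\cdot\nabla U=\Big(\frac{O_k\mathcal Dv}{|k|H^2},\ \frac{\mathcal Dw}H\Big).
\end{equation}
\end{corollary}

\begin{proof}
We have $U'=aO_kv/(|k|H)$ and $U_3=aw+|k|^{-1}\nabla a\cdot O_kA$. On functions of $(z,y,\tau)$ the operator $U\cdot\nabla$ therefore acts as
\[
H^{-1}\big(a\mathcal D+O(|k|^{-1})\del_\tau+O(|k|^{-1})\cdot\nabla_z\big),
\]
where $\nabla_z$ is taken at fixed $y$. All claims follow from Proposition \ref{prop:cell}.
\end{proof}

\subsection{The viscous layer}

Equation (\ref{admissible}) says that jets with profile $F$ can be stopped by a pressure rise together with an eddy viscosity proportional to $K$. We produce this eddy viscosity from the molecular one by a finer cross flow, as in Taylor dispersion \cite{Ta2}.

\begin{proposition}\label{prop:layer}
Let $F$ be admissible, and fix $c>0$. Suppose that $\sigma,\delta>0$ are small and that
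\begin{equation}\label{relations}
|k|\sigma\ge\delta^{-4},\qquad c\,\delta^2\le\nu|k|^2\sigma\le\delta^2 .
\end{equation}
Then there is a smooth pair $(u,p)$ in the layer $0\le s\le\sigma$, with $\nabla\cdot u=0$, which vanishes for $z\notin\operatorname{supp}\phi(t)$. Near $s=0$ one has $u=0$. Near $s=\sigma$ the velocity is generated by $\bA_k$, and $p=0$. The pair and its force satisfy
\begin{equation}\label{layerbounds}
|u|+|p|\le C,\qquad|\nabla u|\le C|k|/\delta,\qquad|f|\le C(1+\delta/\sigma).
\end{equation}
Moreover, for each $t$, as $\sigma,\delta\to0$,
\begin{equation}\label{layerlimit}
\one_{\{s<\sigma\}}\,\nu|\nabla u|^2\,dx\rightharpoonup-\tfrac12\la F^3\ra\,\phi^6\,dS .
\end{equation}
\end{proposition}

\begin{proof}
Let $\xi=\Lambda k^\perp$, where $\Lambda>0$ is fixed by $\nu|\xi|^2\sigma=\delta^{-2}$. By (\ref{relations}), $\delta^{-2}\le\Lambda\le C\delta^{-2}$. In this proof
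\[
\theta=k\cdot z,\qquad\eta=\xi\cdot z,\qquad\tau=s/\sigma,\qquad h=Jg^{ij}\xi_i\xi_j/|\xi|^2 .
\]
Let $b(\tau)$ increase from $0$ to $1$, with $\sqrt{b'}\in C_c^\infty(0,1)$. Define
\begin{equation}\label{coefficients}
W=abF,\qquad B=\phi\sqrt{2hJ_0Kb'},\qquad W_1=-\frac{B\,\del_\theta W}h,\qquad W_2=\frac{W_1\del_\theta B-B\,\del_\theta W_1}{8h}.
\end{equation}
These are smooth functions of $(t,z,\tau,\theta)$ with uniformly bounded derivatives. Set
\[
\bA=b\,\bA_k+\Big(\delta W_1\sin\eta+\frac{\delta^2}2W_2\sin2\eta\Big)\frac\xi{|\xi|^2},\qquad Z=\frac{B\sin\eta}{\delta\sigma|k||\xi|},
\]
and
\[
U=\big(-\del_s\bA+(\del_2Z,-\del_1Z),\ \nabla_z\cdot\bA\big),\qquad p=\phi^4\la F^2\ra(1-b^2).
\]
The field $U$ is divergence free, and the pair has the stated support and end values. Since $k\cdot\xi=0$ and $|k|\ge\delta^{-4}$, we find
\begin{equation}\label{components}
\begin{aligned}
U_3&=W+\delta W_1\cos\eta+\delta^2W_2\cos2\eta+|k|^{-1}r_0+\delta|\xi|^{-1}r_1,\\
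\sigma\,k\cdot U'&=-ab'G+\delta^{-1}B\cos\eta+O(\delta),\\
\sigma\,\xi\cdot U'&=-\delta^{-1}\del_\theta B\,\sin\eta+O(\delta).
\end{aligned}
\end{equation}
Here $r_0,r_1$ come from the slow dependence on $z$. They are bounded with their derivatives in $(t,z,\tau,\theta,\eta)$, and $r_0$ does not depend on $\eta$. In the same sense $U'=O(1/(\delta|k|\sigma))=O(\delta^3)$. As $\sigma^{-1}\le|k|\le\delta^2|\xi|$, it follows that
\begin{equation}\label{gradient}
\nabla U=-\delta W_1\sin\eta\ e_3\otimes\xi+O(\delta^2|\xi|).
\end{equation}
This gives the first two bounds in (\ref{layerbounds}), and shows that the second line of (\ref{force}) is bounded.

Consider the first line of (\ref{force}). In the variables $(z,\tau,\theta,\eta)$, the operators $U\cdot\nabla$ and $\nu g^{ij}\del_i\del_j$ have coefficients of size $O(\delta^{-1}/\sigma)$ and $O(\delta^{-2}/\sigma)$. Applied to $U'$, both give $O(\delta/\sigma)$.

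For the normal component, note that the $\eta$-dependent part of $U_3$ is $O(\delta)$. The viscous terms with fewer than two $\eta$-derivatives are thus $O(\nu|\xi||k|\delta+\nu|k|^2)=O(\delta/\sigma)$. Consequently
\[
-\sigma\nu Jg^{ij}\del_i\del_jU_3=\delta^{-1}hW_1\cos\eta+4hW_2\cos2\eta+O(\delta).
\]
From (\ref{components}),
\[
\begin{aligned}
\sigma\,U\cdot\nabla U_3={}&\delta^{-1}B\,\del_\theta W\cos\eta+a^2bb'(F^2-GF')\\
&+B\,\del_\theta W_1\cos^2\eta+W_1\del_\theta B\,\sin^2\eta+O(\delta).
\end{aligned}
\]
Also $\sigma J^2\del_sp=-2a^2bb'\la F^2\ra+O(\sigma)$. We add these three expressions. The terms in $\cos\eta$ and $\cos2\eta$ cancel by the definitions of $W_1$ and $W_2$. Since $\frac12BW_1=-a^2bb'KF'$, what remains is
\[
a^2bb'\big(F^2-GF'-2\la F^2\ra-(KF')'\big)+O(\delta+\sigma).
\]
The bracket vanishes by (\ref{admissible}). This proves (\ref{layerbounds}).

Finally, (\ref{gradient}) and $hW_1^2=2a^3b^2b'KF'^2$ give
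\[
\nu|\nabla u|^2\,dx=\big(2J_0\phi^6\,b^2b'\,KF'^2\sin^2\eta+O(\delta+\sigma)\big)\,dz\,d\tau .
\]
Each nonzero integer combination of $k$ and $\xi$ has length at least $|k|\to\infty$. In the weak limit we may therefore average over $\theta$ and $\eta$. Since $\int_0^1b^2b'\,d\tau=\frac13$, identity (\ref{skew}) yields (\ref{layerlimit}).
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:wall}}\label{sec:completion}

Take $F=F_0$. Let
\begin{equation}\label{kn}
k_0=(1,0),\qquad k_{n+1}=k_n+k_n^\perp\in\bZ^2,\qquad\kappa_n=|k_n|=2^{n/2}.
\end{equation}
Fix $0<\gamma\le\frac1{10}$ and put $\delta_n=\kappa_n^{-\gamma}$. We treat two choices of heights together:
\[
\hbox{(a)}\quad s_n=1/n,\qquad\qquad\hbox{(b)}\quad s_n=\kappa_n^{-1+5\gamma}.
\]
Set $H_n=s_n-s_{n+1}$ and $\nu_n=\delta_n^2/(\kappa_n^2s_n)$. Choose $n_0$ so large that the coordinates are valid for $s\le2s_{n_0}$ and that, for $n\ge n_0$,
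\[
\delta_n\le\delta_0,\qquad\kappa_nH_n\ge\delta_n^{-4},\qquad1<\nu_n/\nu_{n+1}\le C .
\]

We define $u$ as follows. On each layer $s_{n+1}\le s\le s_n$, $n\ge n_0$, use the junction with parameters $(k_n,H_n,\delta_n)$. For $s\ge s_{n_0}$ use the potential $\zeta(s)\bA_{k_{n_0}}$, where $\zeta$ is smooth, equals $1$ near $[0,s_{n_0}]$, and vanishes for $s\ge2s_{n_0}$. Adjacent potentials agree near their interface. After extension by zero, $u$ is therefore smooth, bounded and divergence free in $\Omega$. Put $p=0$ and $f=\del_tu+u\cdot\nabla u$.

For $\nu_{N+1}<\nu\le\nu_N$, let $(u_\nu,p_\nu)=(u,p)$ where $d\ge s_N$. Where $d\le s_N$, use Proposition \ref{prop:layer} with $(k,\sigma,\delta)=(k_N,s_N,\delta_N)$. This is a frozen family with $d_\nu=s_N$. The third assertion of the theorem is clear from the formulas.

Let $S_n$ denote the set $S$ of the $n$-th junction. On the support of $u$ its volume is at most $C\delta_nH_n$. In this junction, for $n<N$, we have $\nu\le\nu_n$, so (\ref{force}) and (\ref{junction}) give
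\[
|f|+|f_\nu|\le C\Big(1+\frac{\delta_n+\one_{S_n}}{H_n}\Big).
\]
The bound on $f$ holds for all $n$. The $q$-th power of the right-hand side has integral at most $C(H_n+\delta_nH_n^{1-q})$. This is summable for all $q<\infty$ in case (a), and for $q=1+\gamma$ in case (b). In the viscous layer,
\[
\int_{\{d<s_N\}}|f_\nu|^q\,dx\le C(s_N+\delta_N^qs_N^{1-q})\le C(s_N+\delta_NH_N^{1-q})\to0 .
\]
Outside that layer $f_\nu-f=-\nu\Delta u$, which tends to zero smoothly on compact sets. All bounds are uniform in $t$, so the first assertion follows.

By (\ref{junction}), the dissipation outside the viscous layer is at most
\[
C\nu+C\nu\sum_{n_0\le n<N}\frac{H_n\kappa_n^2}{\delta_n}\le C\nu+C\sum_{n_0\le n<N}\frac\nu{\nu_n}\,\delta_n .
\]
This tends to zero by dominated convergence. Hence (\ref{anomaly}) follows from (\ref{layerlimit}).

It remains to prove (\ref{critical}). Use case (b), with $\gamma$ so small that $(1+7\gamma)/(1-5\gamma)\le m$. In the $n$-th junction $|\nabla u_\nu|\le C\kappa_n^{1+\gamma}$ and $d\le s_n$, and the same holds in the viscous layer with $n=N$. This is the first bound. The second follows from $\nu_N=\kappa_N^{-1-7\gamma}$. For the third, extend $u_\nu$ by zero. For a small translation $\ell$,
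\[
\|u_\nu(\cdot+\ell)-u_\nu\|_{L^3}^3\le C|\ell|^{1/m}+C|\ell|^3\int_{|\ell|^{1/m}}^\infty r^{-3m}\,dr\le C|\ell|^{1/m}.
\]
The proof is complete. \qed

\section{From large to arbitrarily small forces}\label{sec:small}

In Theorem \ref{thm:wall} a smooth interior force drives the jets. In the channel we can let them run down instead.

\begin{theorem}\label{thm:small}
There are absolute constants $T,C>0$ with the following property. For every $\eps>0$ and $1\le q<\infty$ there is a frozen family of flows on $[0,T]\times\Pi$, with $|u_\nu|+|p_\nu|\le C$, such that:
\begin{enumerate}
\item $f_\nu\to f$ in $L^\infty(0,T;L^r(\Pi))$ for every $r<\infty$, and $\|f\|_{L^\infty(0,T;L^q)}\le\eps$;
\item for every $t\in[0,T]$, the measures $\nu|\nabla u_\nu(t)|^2dx$ converge to $D(t)\,dS$ on the wall $\{x_3=0\}$, where $D(t)\ge1/20$.
\end{enumerate}
\end{theorem}

\begin{proof}
We let the profile evolve by the inviscid Proudman--Johnson equation (see \cite{CISY}):
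\begin{equation}\label{PJ}
\del_tF=F^2-GF'-2\la F^2\ra,\qquad F(0)=F_0 .
\end{equation}
To solve it, consider the ordinary differential equations in $C(\bT)$
\[
\del_tP=P^2-2\la P^2Q\ra,\qquad\del_tQ=PQ,\qquad(P,Q)(0)=(F_0,1).
\]
For a short time they have a solution which is smooth and even in $\theta$, with $Q>0$. Since $\del_t\la Q\ra=\la PQ\ra$ and $\del_t\la PQ\ra=2\la P^2Q\ra(1-\la Q\ra)$, we have $\la Q\ra=1$ and $\la PQ\ra=0$. Thus $\Theta=\int_0^\theta Q$ is a diffeomorphism of $\bT$, and $F=P\circ\Theta^{-1}$ is a profile. It solves (\ref{PJ}) because $\del_t\Theta=G\circ\Theta$.

The odd periodic functions $\del_tG$ and $F'$ are both $\sin\theta$ times a smooth function. At $t=0$ we have $\del_tG=K_0F_0'$, so by (\ref{F0}) neither of these smooth factors vanishes. Hence, for some $T>0$, the quotient $K=\del_tG/F'$ is smooth and positive on $[0,T]\times\bT$, and $F$ is admissible. Decreasing $T$, we also have $D(t):=-\frac12\la F^3\ra\ge1/20$.

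Now take $z=(x_1,x_2)$, $s=x_3$ and $\phi=a=J=1$. Let $\zeta:[0,1]\to[0,1]$ be smooth, equal to $1$ near $0$ and to $0$ near $1$. Choose $n_0$ so large that $\zeta=1$ near $[0,s_{n_0}]$ and $|\zeta'|\le\kappa_{n_0}$. We repeat the construction of section \ref{sec:completion}, case (a), with this $\zeta$ and this $F$, and with the outer pressure
\[
p=\la F^2\ra(1-\zeta^2).
\]
One adjustment is needed for periodicity in $z$. In Proposition \ref{prop:layer} we round $\Lambda$ up to an integer, and multiply $h$ by the resulting factor $\nu|\xi|^2\sigma\delta^2\in[1,4]$. The computation is otherwise unchanged. As before, we obtain a frozen family, the convergence of the forces, and the second assertion. The bound on $|u_\nu|+|p_\nu|$ does not depend on $\zeta$ or $n_0$.

For $s\ge s_{n_0}$ we have $u=(-\zeta'G\,k_{n_0}/\kappa_{n_0}^2,\ \zeta F)$. The horizontal force there is at most $C(\zeta)/\kappa_{n_0}$. By (\ref{PJ}), the vertical force is
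\[
\zeta\,\del_tF+\zeta\zeta'\big(F^2-GF'-2\la F^2\ra\big)=\zeta(1+\zeta')\,\del_tF .
\]
Therefore
\[
\|f(t)\|_{L^q}\le C\|1+\zeta'\|_{L^q(0,1)}+\frac{C(\zeta)}{\kappa_{n_0}}+C\Big(\sum_{n\ge n_0}\big(H_n+\delta_nH_n^{1-q}\big)\Big)^{1/q}.
\]
Choose first $\zeta$ close to $1-s$ in $W^{1,q}$, and then $n_0$ large.
\end{proof}

\section{An application to skin friction}\label{sec:friction}

We now tilt the jets. They then take momentum from a uniform stream and deliver it to a Couette layer on the wall.

\begin{theorem}\label{thm:friction}
There is an absolute constant $C$ with the following property. Let $0<\eps\le1$ and $\alpha(t)=e^{-\eps^2t/2}$. There is a frozen family of flows on $[0,\infty)\times\Pi$, defined for $0<\nu\le\nu(\eps)$, such that
\begin{equation}\label{frictionbounds}
\|f_\nu\|_\nu\le C\eps^{1/2},\qquad\sup_{t\ge0}\|u_\nu(t)-\alpha(t)e_1\|_{L^2}\le C\eps,
\end{equation}
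and
\begin{equation}\label{couette}
u_\nu=\frac{\eps^2x_3}{2\nu}\,\alpha(t)\,e_1\qquad\hbox{for }0\le x_3\le\frac{2-\eps}{\eps^2}\,\nu .
\end{equation}
In particular, the friction on the lower wall is $\nu\del_3u_\nu=\frac12\eps^2\alpha(t)e_1$, independently of $\nu$. The energy dissipated in the strip (\ref{couette}) over all time is $\frac12-\frac\eps4$.
\end{theorem}

The flow $e_1$ has energy $\frac12$, so nearly all of it is lost in this strip. By (\ref{slip}), with free-slip walls the same data and forces would leave the flow within $C\eps^{1/2}$ of $e_1$ for ever.

\begin{proof}
Put $\lambda=\nu/\eps$ and $s_*=2\nu/\eps^2\ge2\lambda$. We construct jets of unit amplitude and then multiply them by $\eps$.

\smallskip\noindent\emph{Step 1: The jets.} Take $F=\cos\theta$ and $a=1$, in the sheared coordinates
\[
z=(x_1+x_3,\ x_2),\qquad s=x_3 .
\]
A field $U$ in these coordinates is the Cartesian field $Y=(U_1-U_3,U_2,U_3)$. The change of variables is linear, so it preserves the divergence and takes $U\cdot\nabla U$ to $Y\cdot\nabla Y$.

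Choose a smooth $\zeta:[0,1]\to[0,1]$, equal to $1$ near $0$ and to $0$ near $1$, such that
\begin{equation}\label{zeta}
\|1+(\zeta^2)'\|_{L^2(0,1)}\le\eps .
\end{equation}
Let $k_n,\kappa_n$ be as in (\ref{kn}), and let $n_0$ be large, depending only on $\eps$. Let $M$ and $N$ be the largest integers with $\kappa_M\le\lambda^{-2/5}$ and $\kappa_N\le\lambda^{-1}$. Write $s_n=\kappa_n^{-1/5}$ and $L_n=1/(\lambda\kappa_n)$. From top to bottom, $Y$ consists of the following parts.
\begin{enumerate}
\item[(i)] For $s\ge s_{n_0}$, the potential is $\zeta(s)\bA_{k_{n_0}}$.
\item[(ii)] For $n_0\le n<M$, the layer $s_{n+1}\le s\le s_n$ carries the junction with $k=k_n$ and $\delta=\kappa_n^{-1/4}$.
\item[(iii)] Between $s_M$ and the top of part (iv), the potential is $\bA_{k_M}$.
\item[(iv)] For $M\le n<N$ there are consecutive junctions with parameters $(k_n,\lambda L_n^{3/2},\delta_0L_n^{-1/3})$. The last of them ends at $s=s_*+2\lambda$.
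\item[(v)] For $s\le s_*+2\lambda$, the potential is $b_0(s)\bA_{k_N}$. Here $b_0$ is a fixed smooth function of $(s-s_*)/\lambda$ which rises from $0$ to $1$ inside $(s_*+\lambda,s_*+2\lambda)$.
\end{enumerate}
Part (iv) has thickness $O(\lambda L_M^{3/2})=O(\lambda^{1/10})$, while $s_M\ge\lambda^{2/25}$. The parts therefore fit together for small $\nu$. Corollary \ref{cor:junction} applies to every junction. The field $Y$ is smooth, divergence free and zero near both walls, and $|Y|\le C$ if $\kappa_{n_0}\ge\sup|\zeta'|$.

By (\ref{junction}), a junction contributes at most $CH|k|^2/\delta$ to $\|\nabla Y\|_{L^2}^2$. Listing the five parts in order,
\begin{equation}\label{enstrophy}
\lambda\|\nabla Y\|_{L^2}^2\le C(\eps)\lambda+C\lambda\kappa_M^{2+1/20}+C\lambda\kappa_M^2+C\sum_{n<N}L_n^{-1/6}+C\le C
\end{equation}
for small $\nu$.

\smallskip\noindent\emph{Step 2: Their inertia.} Let $b=b_0\zeta$. We claim that
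\begin{equation}\label{inertia}
Y\cdot\nabla Y=\tfrac12(b^2)'(e_3-e_1)+E+\nabla\cdot R_0,\qquad\|E\|_{L^2}\le\eps,\quad\|R_0\|_{L^2}^2\le C\lambda,
\end{equation}
with $R_0=0$ near the walls.

At every height the horizontal means satisfy $\la U_3^2\ra=b^2/2$ and $\la U_3U'\ra=0$. In the junctions this is the third property of Proposition \ref{prop:cell}, and elsewhere it is immediate. The horizontal mean of $Y\cdot\nabla Y$ is thus $\del_3\la Y_3Y\ra=\frac12(b^2)'(e_3-e_1)$.

It remains to treat the part with zero horizontal mean. It vanishes in (iii) and is given by (\ref{exact}) in the junctions. In (i) and (v) it comes from the first entry of
\begin{equation}\label{sine}
U\cdot\nabla U=\Big((b'^2-bb'')\sin\theta\cos\theta\,\frac k{|k|^2},\ bb'\Big),\qquad\theta=k\cdot z .
\end{equation}
Let $E$ be this part in (i) and (ii). By (\ref{sine}) and (\ref{junction}),
\[
\|E\|_{L^2}^2\le C(\zeta)\kappa_{n_0}^{-2}+C\sum_{n\ge n_0}\big(\kappa_n^{-1/20}+\kappa_n^{-7/5}\big)\le\eps^2
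\]
if $n_0$ is large enough.

In (iv) and (v) we integrate horizontally. If $\psi(\theta,\eta)$ has zero mean and $\bar\psi(\theta)$ is its mean in $\eta$, then
\[
\psi=\del_\theta\int_0^\theta\bar\psi+\del_\eta\int_0^\eta(\psi-\bar\psi).
\]
Both primitives are periodic and bounded by $C\sup_\theta\int|\psi|\,d\eta$. This bound is $O(\delta)$ for $\psi=\mathcal Dw$ and $O(1)$ for the components of $\mathcal Dv$. By (\ref{exact}), the inertia of the $n$-th junction in (iv) is $\nabla\cdot R_0$, where $R_0$ is supported in the junction and
\[
|R_0|\le\frac{C\delta}{|k|H}+\frac C{(|k|H)^2}\le CL_n^{-5/6},\qquad\int|R_0|^2\,dx\le C\lambda L_n^{-1/6}.
\]
These contributions sum to $O(\lambda)$. In (v), integrating (\ref{sine}) in $\theta$ gives a bounded $R_0$ on a layer of thickness $\lambda$. This proves (\ref{inertia}).

\smallskip\noindent\emph{Step 3: The mean flow.} Let $\Phi_0$ be the convolution of $\min(s/s_*,1)$ with an even mollifier supported in $[-\lambda,\lambda]$. Then $\Phi_0=s/s_*$ for $s\le s_*-\lambda$, and $\Phi_0=1$ for $s\ge s_*+\lambda$. The function
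\[
r=b_0^2+s_*\Phi_0'-1
\]
is bounded by $1$ and supported in $[s_*-\lambda,s_*+2\lambda]$. In other words, the viscous stress below this interval matches the momentum flux of the jets above it.

Let $\Phi_1$ be a smooth cut-off, independent of $\nu$, which equals $1$ on $[0,\frac12]\cup\operatorname{supp}\zeta$, vanishes at $s=1$, and satisfies $\|1-\Phi_1\|_{L^2}\le\eps$. Put $\Phi=\Phi_0\Phi_1$ and
\[
u_\nu=\alpha(t)\Phi(x_3)e_1+\eps\sqrt{\alpha(t)}\;Y\Big(x-e_1\int_0^t\alpha\Big),\qquad p_\nu=-\tfrac12\eps^2\alpha(t)\,b(x_3)^2 .
\]
This is a frozen family with $d_\nu=s_M$. It satisfies (\ref{couette}) and, for small $\nu$, the second bound in (\ref{frictionbounds}).

On the support of $Y$ we have $\Phi=1$, so advection by the mean flow cancels the translation of $Y$. Using (\ref{inertia}), $\alpha'=-\eps^2\alpha/2$ and $\nu=\eps^2s_*/2$, we obtain
\[
f_\nu=-\frac{\eps^2\alpha}2\big(\Phi+(b^2)'+s_*\Phi''\big)e_1+\eps(\sqrt\alpha)'\,Y+\eps^2\alpha\,(E+\nabla\cdot R_0)-\nu\eps\sqrt\alpha\,\Delta Y,
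\]
where $Y,E,R_0$ are translated as above. Hence $f_\nu=g+\nabla\cdot R$, with
\[
\begin{aligned}
g&=-\frac{\eps^2\alpha}2\big(\Phi+(\zeta^2)'+s_*\Phi_1''\big)e_1+\eps(\sqrt\alpha)'\,Y+\eps^2\alpha E,\\
R&=\eps^2\alpha\big(R_0-\tfrac12r\,e_1\otimes e_3\big)-\nu\eps\sqrt\alpha\,\nabla Y .
\end{aligned}
\]
The tensor $R$ vanishes near the walls. Note that $\int_0^\infty\eps^2\alpha\,dt=2$. By (\ref{zeta}) and (\ref{inertia}), $\|g\|_{L^1_tL^2_x}\le C\eps$ for small $\nu$. By (\ref{enstrophy}), (\ref{inertia}) and $\nu=\eps\lambda$,
\[
\frac1\nu\int_0^\infty\|R\|_{L^2}^2\,dt\le C\Big(\frac{\eps^4\lambda}\nu+\frac{\nu\eps^2}\lambda\Big)\int_0^\infty\alpha\,dt\le C\eps .
\]
This proves the first bound in (\ref{frictionbounds}). The friction and the dissipation in the strip are computed directly from (\ref{couette}).
\end{proof}

Laminar diffusion needs a time of order $1/\nu$ to stop the flow $e_1$. With vanishing perturbations, any time that tends to infinity is enough.

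\begin{corollary}\label{cor:time}
Let $T_\nu\to\infty$ as $\nu\to0$, however slowly. There are uniformly bounded flows in $\Pi$ such that
\[
\|u_\nu(0)-e_1\|_{L^2}\to0,\qquad\|f_\nu\|_\nu\to0,\qquad\hbox{and}\qquad\|u_\nu(T_\nu)\|_{L^2}\to0 .
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:friction}, with $\eps$ tending to zero so slowly that $\nu\le\nu(\eps)$ and $\eps^2T_\nu\to\infty$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We close with three comments on the scope of the results.

\smallskip
1. {\it The forces in Theorems \ref{thm:wall} and \ref{thm:small}:} They converge in the space $L^1_tL^2_x$ of the Leray--Hopf theory. The limit $(u,p)$ is a bounded solution of the forced Euler equations, smooth in the interior and weakly tangent to the wall, which violates the global energy balance. The forces are less regular than the H\"older continuous ones of \cite{BD}, since our bound for them grows on the thin sets $S_n$ where the jets reconnect. We cannot let $\eps\to0$ in Theorem \ref{thm:small} while keeping (H2), because the interior wave number $\kappa_{n_0}$ would diverge. Whether (H1) and (H2) exclude anomalous dissipation when $f_\nu=0$ is therefore not decided here.

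\smallskip
2. {\it Kato's problem:} In Theorem \ref{thm:friction} the forces are small in the norm (\ref{norm}). We do not claim that they are small in $L^1_tL^2_x$, and the friction vanishes with $\eps$. So the theorem does not contradict the inviscid limit on a fixed time interval. It does show that no estimate
\[
\|u_\nu(t)-e_1\|_{L^2}\le\omega\big(\|u_\nu(0)-e_1\|_{L^2}+\|f_\nu\|_\nu\big)+o(1)\qquad(\nu\to0,\ t\hbox{ fixed})
\]
can hold with a modulus of continuity $\omega$ independent of $t$, although (\ref{slip}) is such an estimate for free-slip walls.

\smallskip
3. {\it The third dimension:} It is essential for the steady flows of Theorem \ref{thm:wall}. Consider a steady frozen family in a smooth, bounded, simply connected planar domain, with $f_\nu\to f$ in $L^1$. The dissipation converges to $\int f\cdot u$. The stream function $\psi$ of $u$ is Lipschitz and vanishes on the boundary. For every smooth $\chi$ that vanishes near $0$, the field $\chi(\psi)u$ is divergence free and compactly supported, so
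\[
\int_\Omega\chi(\psi)\,f\cdot u\,dx=\int_\Omega\chi(\psi)\,u\cdot\nabla\Big(\frac{|u|^2}2+p\Big)\,dx=0 .
\]
Let $\chi$ increase to $\one_{\bR\setminus\{0\}}$, and recall that $u=0$ almost everywhere on $\{\psi=0\}$. This gives $\int f\cdot u=0$. Such planar flows have no anomalous dissipation, with or without (H3).

\end{document}
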